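\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\fL}{\mathcal{L}}
\newcommand{\fT}{\mathcal{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bR}{\mathrel{\mathbf{R}}}
\newcommand{\den}[1]{[\![#1]\!]}
\newcommand{\wbb}{\mathrel{\overset{\scriptscriptstyle\bullet}{\approx}}}
\newcommand{\api}{\mathrm{a}\pi}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\nm}[1]{\mathsf{#1}}
\newcommand{\st}{\mathit{st}}
\newcommand{\wto}[1]{\overset{#1}{\Longrightarrow}}

\title{Congruence Closure under All Target Contexts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
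This paper strengthens van Glabbeek's congruence closure property for valid translations, passing from translated contexts to all contexts of the target language. For effective translations into the asynchronous $\pi$-calculus that are valid up to weak barbed bisimilarity and use finitely many barbs, a change of encoding always achieves this for source contexts with one hole. For two holes it is impossible, already when the source is the synchronous $\pi$-calculus without choice and matching. No compositional encoding of that calculus that respects weak barbed bisimilarity is fully abstract for weak barbed congruence, however parallel composition is translated.
\end{abstract}

\section{Introduction}

Van Glabbeek \cite{vG18} compares system description languages by means of translations that are \emph{valid up to} a semantic equivalence $\sim$. Typically $\sim$ is coarse, like weak barbed bisimilarity, and within each language one reasons with its congruence closure. The \emph{congruence closure property} \cite[Theorem~4]{vG18} connects these two levels. It says that a translation valid up to $\sim$ is also valid up to an equivalence that is the congruence closure of $\sim$ on the source, and the closure of $\sim$ under \emph{translated} contexts on a part of the target. It has been applied in \cite{GGLM19,vG22}.

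This property gives no guarantee when a translated system is placed in any other target context. For closed-term source languages, \cite[Theorem~6]{vG18} makes the opposite trade: it keeps the congruence closure of the whole target, but may give up laws of the source. One would like to have both, in the form of an equivalence that is the congruence closure on each of the two languages. I call this a \emph{two-sided closure}. Boudol's encoding \cite{Bo92} of the synchronous $\pi$-calculus $\pi$ in the asynchronous one $\api$, the case study of \cite{vG18}, is not valid up to a two-sided closure. That leaves the possibility that a better encoding is.

For the target $\api$ and weak barbed bisimilarity, the answer turns out to depend on the number of holes in the source contexts that have to be translated.
\begin{itemize}
\item \emph{One hole is possible} (Theorem~\ref{thm:one}). Let any language have an effective valid translation into $\api$ that uses finitely many barbs. Then there is a two-sided closure under which every source value, and every source context with one hole, has a counterpart in $\api$.
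\item \emph{Two holes are not} (Theorem~\ref{thm:two} and Corollary~\ref{cor:two}). No translation from $\pi$ into $\api$ is valid up to a two-sided closure. Parallel composition may be translated by an arbitrary context, and I assume neither name invariance, nor operational correspondence, nor divergence reflection.
\end{itemize}
So the restriction to translated contexts in the case study of \cite{vG18} cannot be removed by any choice of encoding. The proof of this is a diagonalisation at the second level of the arithmetical hierarchy.

\paragraph{Overview of the paper}
Section~\ref{sec:valid} recalls valid translations and defines two-sided closures. Section~\ref{sec:pre} gives a short proof of the congruence closure property, which extends it from equivalences to preorders. Section~\ref{sec:pi} fixes conventions on the $\pi$-calculus, and Section~\ref{sec:one} proves the result for one hole. Section~\ref{sec:two} states the result for two holes. Its proof uses an analysis of the target (Section~\ref{sec:cut}) and a family of source processes (Section~\ref{sec:source}), and is completed in Section~\ref{sec:diag}. Sections~\ref{sec:fa} and~\ref{sec:sep} discuss related work.

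\section{Valid translations and two-sided closures}\label{sec:valid}

The notions preceding Definition~\ref{df:two} stem from \cite{vG18}. A \emph{language} $\fL$ has a set of expressions over a set $\mathcal X$ of variables, and a domain $\bV$ of values. It assigns a value $\den{E}(\rho)$ to each expression $E$ and \emph{valuation} $\rho:\mathcal X\to\bV$. In a \emph{closed-term} language the values are the closed expressions, and $\den{E}(\rho)$ is obtained by substitution. Throughout, $\fL$ is the source and $\fL'$ the target language. Their domains $\bV$ and $\bV'$ are taken to be disjoint.

\begin{definition}[\cite{vG18}]
A \emph{semantic translation} is a relation ${\bR}\subseteq\bV'\times\bV$ in which every $v\in\bV$ occurs. It is applied to valuations pointwise. A map $\fT$ from $\fL$-expressions to $\fL'$-expressions is \emph{correct w.r.t.}~$\bR$ if $\eta\bR\rho$ implies $\den{\fT(E)}(\eta)\bR\den{E}(\rho)$ for all $E$. It is \emph{valid up to} a preorder $\sqsubseteq$ on $\bV\cup\bV'$ if it is correct w.r.t.\ some semantic translation ${\bR}\subseteq{\sqsubseteq}$.
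\end{definition}

A preorder on $\bV$ is a \emph{1-hole precongruence for} $\fL$ if it is preserved by all maps $v\mapsto\den{E}(\rho[X\mapsto v])$. The hole $X$ may occur in $E$ any number of times. A set $\bW\subseteq\bV'$ is \emph{closed under} $\fT(\fL)$ if it contains $\den{\fT(E)}(\eta)$ for all $E$ and all $\eta:\mathcal X\to\bW$. A preorder on such a set is a \emph{1-hole precongruence for $\fT(\fL)$} if it is preserved by all maps $w\mapsto\den{\fT(E)}(\eta[X\mapsto w])$ with $\eta:\mathcal X\to\bW$. The \emph{congruence closure} $\sim^{1c}_\fL$ of an equivalence $\sim$ is the largest 1-hole precongruence for $\fL$ contained in $\sim$. It is an equivalence.

\begin{definition}\label{df:two}
A \emph{two-sided closure} of $\sim$ is an equivalence ${\simeq}\subseteq{\sim}$ on $\bV\cup\bV'$ that coincides with $\sim^{1c}_\fL$ on $\bV$ and with $\sim^{1c}_{\fL'}$ on $\bV'$. It is \emph{$n$-hole correct} if
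\begin{itemize}
\item for each $v\in\bV$ there is a $w\in\bV'$ with $w\simeq v$, and
\item for all $E$, $\rho$ and distinct variables $\vec X=X_1,\dots,X_n$ there are an $\fL'$-expression $F$ and a valuation $\eta$ such that
$\den{F}(\eta[\vec X\mapsto\vec w])\simeq\den{E}(\rho[\vec X\mapsto\vec v])$
whenever $w_i\in\bV'$, $v_i\in\bV$ and $w_i\simeq v_i$ for all $i$.
\end{itemize}
\end{definition}

If some $\fT$ is valid up to a two-sided closure $\simeq$, say by means of $\bR$, then $\simeq$ is $n$-hole correct for every $n$. Namely, take $F=\fT(E)$ and $\eta\bR\rho$, and replace the $w_i$ one at a time by values $\bR$-related to the $v_i$. Conversely, for a closed-term target, 1-hole correctness yields a translation valid up to $\simeq$ of the expressions with at most one free variable.

\section{The congruence closure property for preorders}\label{sec:pre}

When $\sqsubseteq$ is an equivalence, the following is \cite[Theorem~4]{vG18}. The explicit description of $\sqsubseteq^*$ in the proof is used in Section~\ref{sec:one}.

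\begin{theorem}\label{thm:pre}
Let $\sqsubseteq$ be a preorder, let $\fT$ be correct w.r.t.\ ${\bR}\subseteq{\sqsubseteq}$, and put $\bW:=\{w\mid\exists v.\ w\bR v\}$. Then $\bW$ is closed under $\fT(\fL)$, and $\fT$ is valid up to a preorder ${\sqsubseteq^*}\subseteq{\sqsubseteq}$ that is
\begin{enumerate}
\item on $\bV$ the largest 1-hole precongruence for $\fL$ contained in $\sqsubseteq$, and
\item on $\bW$ the largest 1-hole precongruence for $\fT(\fL)$ contained in $\sqsubseteq$.
\end{enumerate}
If also ${\bR}\subseteq{\sqsupseteq}$, then $w\bR v$ implies $w\sqsubseteq^*v\sqsubseteq^*w$, so the partial orders induced by $\sqsubseteq^*$ on $\bV$ and on $\bW$ are isomorphic. If $\sqsubseteq$ is symmetric, so is $\sqsubseteq^*$.
\end{theorem}
\begin{proof}
Each $\rho:\mathcal X\to\bV$ has an $\eta:\mathcal X\to\bW$ with $\eta\bR\rho$, and vice versa. By correctness, $\bW$ is therefore closed under $\fT(\fL)$. Each choice of $E$, $X$ and $\eta\bR\rho$ defines a map $\kappa$ on $\bV\cup\bW$, called a \emph{step}:
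\[\kappa(v):=\den{E}(\rho[X\mapsto v])\quad(v\in\bV),\qquad
\kappa(w):=\den{\fT(E)}(\eta[X\mapsto w])\quad(w\in\bW).\]
Let $\Gamma$ be the monoid generated by the steps. Put $d\sqsubseteq^*d'$ iff $\kappa(d)\sqsubseteq\kappa(d')$ for all $\kappa\in\Gamma$, and add the identity on $\bV'\setminus\bW$. This is a preorder contained in $\sqsubseteq$ and preserved by the steps. It contains every subrelation of $\sqsubseteq$ on $\bV\cup\bW$ that is preserved by the steps.

By correctness $\bR$ is such a relation, and so is its inverse if ${\bR}\subseteq{\sqsupseteq}$. By the first sentence of this proof, the restrictions of the steps to $\bV$ and to $\bW$ are exactly the maps in the two definitions of a 1-hole precongruence. All claims follow.
\end{proof}

\section{The synchronous and the asynchronous $\pi$-calculus}\label{sec:pi}

Fix an infinite, effectively numbered set of \emph{names}. As in \cite{vG18}, $\pi$ is the closed-term language
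\[E ::= X \ \mid\ \nil \ \mid\ \bar xy.E \ \mid\ x(z).E \ \mid\ E|E \ \mid\ (\nu z)E \ \mid\ {!E}.\]
In its sublanguage $\api$ all outputs are \emph{messages} $\bar xy.\nil$, written $\bar xy$. Closed expressions are \emph{processes}, and open ones serve as \emph{contexts}. Filling a context may capture names, as in \cite{SW01}.\footnote{A footnote in \cite{vG18} allows bound names to be renamed when substituting for variables. I use the customary contexts, so that the congruence closure below is the customary barbed congruence.} Reduction $\to$ is the closure of $\bar xy.P\,|\,x(z).Q\to P\,|\,Q\{y/z\}$ under parallel composition, restriction and the usual structural congruence $\equiv$. I abbreviate $(\nu z)\bar xz$ to $\bar x$, and $x(z).P$ to $x.P$ when $z$ is not free in $P$. Further, with $l$ fresh,
\[\tau.P:=(\nu l)(\bar l\,|\,l.P)\qquad\text{and}\qquad P_1\oplus\dots\oplus P_n:=(\nu l)(\bar l\,|\,l.P_1|\cdots|\,l.P_n).\]

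Fix a set $\Omega$ of \emph{observable} names; the case study of \cite{vG18} takes all names. A \emph{barbed system} is a set of states with a reduction relation and a predicate $\downarrow_\omega$, a \emph{barb}, for each $\omega\in\Omega$. A process has $\downarrow_\omega$ if it has an unguarded output on the free name $\omega$. If $G\Longrightarrow G'$ in zero or more reductions, $G'$ is a \emph{derivative} of $G$. Let $\beta(G):=\{\omega\mid G\Longrightarrow G'{\downarrow_\omega}\text{ for some }G'\}$ be the set of \emph{weak barbs} of $G$.

\emph{Weak barbed bisimilarity} $\wbb$ is the largest symmetric relation such that related states have the same weak barbs, and each derivative of one is related to a derivative of the other. Its congruence closures for $\pi$ and $\api$ are the \emph{weak barbed congruences} $\cong^c$ and $\cong^c_{\rm a}$. Write $P\sim_sQ$ for strong early bisimilarity, and $P\asymp Q$ if $P\sigma$ and $Q\sigma$ are weakly early bisimilar for all name substitutions $\sigma$. The relation $\asymp$ is a congruence contained in $\wbb$, and $\sim_s$ is preserved by all contexts that bind no free name of the hole by an input \cite[Chapter~2]{SW01}.

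I use the standard means of programming in $\api$ \cite{Mi93,HT91,SW01}: tuples $\bar x\langle\vec y\rangle$ sent over private channels, recursive definitions, read-only numerals and lists, and the evaluation of partial recursive functions. These are implemented by confluent reductions on private channels, which preserve $\asymp$. Finite objects, including processes, are passed as numerical codes. By reusing bound names, all numerals can be written with one finite set of names.

One derived construct is needed. Let $I$ be a recursively enumerable (r.e.) set, possibly depending uniformly on parameters, and $P(i)$ a process with a numerical parameter. The process $\bigoplus\{P(i)\mid i\in I\}$ enumerates $I$, repeating each element infinitely often. At each element $i$ it chooses, by $\oplus$, between going on and becoming $P(i)$. All its states prior to such an exit can still reach every exit. Hence, up to $\asymp$, it is a state whose only transitions are a $\tau$-step to each $P(i)$, and I shall treat it as such.

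\section{Closure under all target contexts, with one hole}\label{sec:one}

In this section $\fL$ is any language whose values are states of a barbed system. It need not be a closed-term language.

\begin{theorem}\label{thm:one}
Let the translation $\fT$ from $\fL$ into $\api$ be correct w.r.t.\ ${\bR}\subseteq{\wbb}$. Suppose that the range of $\fT$ and the set $\bW=\{M\mid\exists v.\ M\bR v\}$ are r.e., and that $\bigcup_{M\in\bW}\beta(M)$ is finite. Then $\wbb$ has a two-sided closure that is 1-hole correct.
\end{theorem}

The idea is to replace $M\in\bW$ by a server that takes the number of a translated context $K$, and reveals nothing but the barbed behaviour of $K[M]$.

\begin{proof}
Let $\vec\omega$ list $\bigcup_{M\in\bW}\beta(M)$, and let $c$ be a further name. On $\bW$, a step in the sense of Section~\ref{sec:pre} acts as a context, namely some $\fT(E)$ with members of $\bW$ substituted for all variables but one. These contexts and their compositions have a computable enumeration $K_0,K_1,\dots$, with $K_0$ the trivial context. By the proof of Theorem~\ref{thm:pre}, if $M\bR v$ and $M'\bR v'$ then
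\begin{equation}\label{eq:closure}
v\wbb^{1c}_\fL v'\quad\Longleftrightarrow\quad K_i[M]\wbb K_i[M']\text{ for all }i.
\end{equation}
I will construct a process $\widehat M$ for each $M\in\bW$, and a context $\widehat K$ for each $K$ in the enumeration, such that
\begin{itemize}
\item[(A)] $\widehat M\wbb M$,
\item[(B)] if $K_i[M]\wbb K_i[M']$ for all $i$, then $\widehat M\asymp\widehat{M'}$, and
\item[(C)] $\widehat K[\widehat M]\asymp\widehat{K[M]}$.
\end{itemize}

\emph{These properties suffice.} If $\widehat M\cong^c_{\rm a}\widehat{M'}$, then (A) and (C) give $K[M]\wbb\widehat K[\widehat M]\wbb\widehat K[\widehat{M'}]\wbb K[M']$ for each $K$. With (B) it follows that both sides of (\ref{eq:closure}) are equivalent to $\widehat M\cong^c_{\rm a}\widehat{M'}$.

For $v\in\bV$ put $h(v):=\widehat M$ for some $M\bR v$; up to $\cong^c_{\rm a}$ the choice does not matter. Let $h$ be the identity on $\api$-processes, and define $d\simeq d'$ iff $h(d)\cong^c_{\rm a}h(d')$. This equivalence is the congruence closure on either language, and by (A) it is contained in $\wbb$. Moreover $h(v)\simeq v$.

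Given $E$, $X$ and $\rho$, choose $\eta\bR\rho$, and let $\kappa$ be the resulting step and $K$ its context. Let $N\simeq v$ and $M\bR v$. Then $K[M]\bR\kappa(v)$, so
$\widehat K[N]\cong^c_{\rm a}\widehat K[\widehat M]\asymp\widehat{K[M]}\simeq\kappa(v)$.
Thus $\simeq$ is 1-hole correct.

\emph{Reporting barbs.} Take fresh names $\vec y$, with one $y_\omega$ for each $\omega$ in $\vec\omega$. For (the code of) a process $N$ with $\beta(N)\subseteq\vec\omega$ let
\[\nm{Run}(N):=\bigoplus\Big(\{\nm{Run}(N')\mid N\to N'\}\cup\{(\nu z)(\bar y_\omega z\,|\,z.\nm{Run}(N))\mid\omega\in\beta(N)\}\Big).\]
Both index sets are r.e. If $N\wbb N'$ then $\nm{Run}(N)\asymp\nm{Run}(N')$. Indeed, a choice of the first kind is matched by a sequence of such choices. A choice of the second kind is matched by the same choice, after which both sides perform the same two actions and return. Substitution for $\vec y$ creates no new interactions, since these names are used for output only.

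\emph{Servers.} Let $V$ be a process whose only free names are $\vec y$ and a numerical parameter $j$. Write $V(i)$ for its instance with $j=i$, and put
\begin{align*}
\nm{Srv}[V]&:=(\nu d)\big(\,{!d(j,\vec y).V}\ \big|\ \bar d\langle0,\vec\omega\rangle\ \big|\ \textstyle\prod_{\omega\in\vec\omega}{!\omega(z).\bar z}\ \big|\ {!c(q).L(0,q)}\,\big),\\
L(j,q)&:=(\nu s,s')\big(\bar q\langle s,s'\rangle\ \big|\ s.L(j{+}1,q)\ \big|\ s'(\vec y).\bar d\langle j,\vec y\rangle\big).
\end{align*}
The client $\nm{Ask}(i,\vec y)$ sends a private name $q$ on $c$. Then, $i$ times, it receives a pair $\langle s,s'\rangle$ on $q$ and emits $\bar s$. Finally it receives one more pair and sends $\vec y$ on $s'$. Servers have two properties.
\begin{itemize}
\item[(S1)] If $V(i)\asymp V'(i)$ for all $i$, then $\nm{Srv}[V]\asymp\nm{Srv}[V']$.

Neither $d$ nor any numeral is ever disclosed. So, whether or not the environment follows the protocol, each call on $d$ merely spawns an instance $V(i)\sigma$, for some number $i$ and name substitution $\sigma$. A weak bisimulation is obtained by relating states that agree outside the spawned instances, and whose spawned instances are pairwise weakly bisimilar. The same holds after any substitution for $c$ and $\vec\omega$.
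\item[(S2)] $(\nu c,\vec\omega)(\nm{Srv}[V]\,|\,\nm{Ask}(i,\vec y))\asymp V(i)$.

The dialogue is private and confluent, and ends in the call $\bar d\langle i,\vec y\rangle$. What remains besides $V(i)$ consists of inputs that are never served, and of the process $(\nu\vec\omega)\big(V(0)\{\vec\omega/\vec y\}\,|\prod_\omega{!\omega(z).\bar z}\big)$, which has no free names.
\end{itemize}

\emph{The encoding.} Let $V_M$ compute the code of $K_j[M]$ and continue as $\nm{Run}(K_j[M])$. Put $\widehat M:=\nm{Srv}[V_M]$. Its free names are $c$ and $\vec\omega$.

In isolation $\widehat M$ receives nothing on $c$. It behaves as $\nm{Run}(M)\{\vec\omega/\vec y\}$, with every report acknowledged. Relating each of its states to the derivative of $M$ currently stored gives a weak barbed bisimulation. This proves (A). Property (B) follows from (S1) and the invariance of $\nm{Run}$ under $\wbb$.

Finally, let $U$ compute an index $j'$ of the context $K_j[K]$ and continue as $(\nu c,\vec\omega)(X\,|\,\nm{Ask}(j',\vec y))$. Put $\widehat K:=\nm{Srv}[U]$, with all other bound names different from $c$ and $\vec\omega$. With $\widehat M$ filled in for $X$, (S2) gives $U(i)\asymp\nm{Run}(K_i[K[M]])\asymp V_{K[M]}(i)$. Now (S1) yields (C).
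\end{proof}

\begin{example}
Let $\fL$ be a closed-term language generated by finitely many operators of finite arity, including a constant. Then Theorem~\ref{thm:one} applies as soon as \emph{any} translation $\fT$ into $\api$ is valid up to $\wbb$, say by means of $\bR$. Let $C_f$ be $\fT(f(X_1,\dots,X_n))$, with a fixed member of $\bW$ substituted for all other variables. Put $\fT'(X):=X$ and $\fT'(f(\vec E)):=C_f[\fT'(\vec E)]$. By induction $\fT'(P)\bR P$ for closed $P$, and $\fT'$ is correct w.r.t.\ the set of these pairs. It is computable and uses finitely many names.
\end{example}

\begin{example}\label{ex:pi}
For finite $\Omega$ the theorem applies to $\pi$. Rename the source names injectively, fixing $\Omega$, so as to free the two auxiliary names used by Boudol's encoding. That encoding is computable, and valid up to $\wbb$ by \cite{GGLM19}. One obtains an encoding of processes that preserves and reflects barbed congruence under all contexts. Prefixing, restriction, replication, and parallel composition with any fixed process all have counterparts in $\api$.
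\end{example}

\section{Two holes are too many}\label{sec:two}

Example~\ref{ex:pi} lacks only a counterpart of $X_1|X_2$. This defect cannot be repaired, even when $\wbb$ is relaxed to a finite approximant. Write $G\approx_1G'$ if $\beta(G)=\beta(G')$. Write $G\approx_{\ell+1}G'$ if each derivative of either state is $\approx_\ell$-related to a derivative of the other. Then ${\wbb}\subseteq{\approx_{\ell+1}}\subseteq{\approx_\ell}$.

\begin{definition}
A map $\fT$ from $\pi$-processes to $\api$-processes is \emph{tame} if the following holds for each finite set of names. On the processes written with those names only, $\fT$ is computable up to $\alpha$-conversion, and its values have finitely many free names in total.
\end{definition}

Call $\fT$ \emph{compositional} if for each operator $f$ there is a context $C_f$ with $\fT(f(\vec P))=C_f[\fT(\vec P)]$. As in \cite{Go10}, I allow $C_f$ to depend on the free names of $\vec P$. Every compositional map is tame, because a finite set of names gives rise to only finitely many contexts $C_f$.

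From here on $\Omega$ is any set of at least fourteen names, finite or infinite.

\begin{theorem}\label{thm:two}
No tame map $\fT$ from $\pi$-processes to $\api$-processes has both of the following properties.
\begin{itemize}
\item[(a)] $C[\fT(P),\fT(Q)]\approx_4P|Q$ for all $P$ and $Q$, where $C$ is an $\api$-context that depends at most on the sets of free names of $P$ and $Q$.
\item[(b)] If $P\cong^cQ$, then $D[\fT(P)]\approx_4D[\fT(Q)]$ for all $\api$-contexts $D$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:two}
Let $\sim$ be an equivalence with ${\wbb}\subseteq{\sim}\subseteq{\approx_4}$, and take source $\pi$ and target $\api$.
\begin{enumerate}
\item No compositional $\fT$ with $\fT(P)\sim P$ for all $P$ maps $\sim^{1c}_\pi$-equivalent processes to $\sim^{1c}_{\api}$-equivalent ones.
\item No two-sided closure of $\sim$ is 2-hole correct. In particular, no translation is valid up to a two-sided closure of $\sim$.
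\end{enumerate}
\end{corollary}
\begin{proof}
A map as in 1 is tame and satisfies (a). It satisfies (b) since ${\cong^c}\subseteq{\sim^{1c}_\pi}$. For 2, note that the operators of $\pi$ have arity at most two. So a 2-hole correct two-sided closure $\simeq$ provides a context $C_f$ for each of them. The resulting compositional map satisfies $\fT(P)\simeq P$ by induction on $P$, and thereby contradicts 1.
\end{proof}

The proof of Theorem~\ref{thm:two} observes a state $G$ only through its \emph{profile}
\[\pr(G):=\{(\beta(G_1),\beta(G_2))\mid G\Longrightarrow G_1\Longrightarrow G_2\}.\]
The profile determines $\beta(G)$, which is the largest set occurring in it. States related by $\approx_3$ have the same profile. Hence, if $G\approx_4G'$, each derivative of $G$ has the same profile as some derivative of $G'$. From now on I say that $G$ \emph{has} or \emph{lacks} $\omega$ according as $\omega\in\beta(G)$ or not. Fix nine names
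\[\Lambda:=\{r,g,o,u,v_0,v_1,m_0,m_1,m_2\}\subseteq\Omega\]
and five further names $f_0,\dots,f_4\in\Omega$.

\section{Cutting an asynchronous system in two}\label{sec:cut}

This section shows that two $\api$-processes can be taken to interact without sharing names, by exchanging only positions in a list. Consequently any two of their states that have complementary histories can be put together. Replacing a transmitted name by a fresh alias is an idea familiar from \cite{HY95,Bor98,Me99}.

\begin{definition}
A \emph{configuration} $(M,\vec a)$ is an $\api$-process with a finite list of names that includes its free names, possibly with repetitions. Its transitions are
\[\begin{array}{ll}
(M,\vec a)\xrightarrow{\tau}(M',\vec a)&\text{if }M\to M',\\
(M,\vec a)\xrightarrow{i!}(M',\vec az)&\text{if }M\equiv\bar a_iz\,|\,M',\text{ or }M\equiv(\nu z)(\bar a_iz\,|\,M')\text{ with }z\notin\vec a,\\
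(M,\vec a)\xrightarrow{i?}(M\,|\,\bar a_iz,\vec az)&\text{if }z\notin\vec a.
\end{array}\]
Write $A\wto{s}A'$ if $A$ reaches $A'$ by a path whose labels other than $\tau$ form the sequence $s$. The sequence $\bar s$ is $s$ with $!$ and $?$ exchanged. An \emph{observer} is a state of an r.e.\ transition system with the same labels, equipped with r.e.\ barbs $f_0,\dots,f_4$.

Fix a list $\vec n$ of distinct names whose first nine entries form $\Lambda$. Let $A$ be a configuration, and $B$ a configuration or an observer. A reduction of $A\bowtie B$ is a $\tau$-step of one side, or an $i!$-step of one side together with an $i?$-step of the other. For $i\le9$, the state $A\bowtie B$ satisfies $\downarrow_{n_i}$ if either side can do $i!$. It also inherits the barbs of an observer $B$.
\end{definition}

In the next three lemmas, $M$, $M'$ and $N$ are $\api$-processes with free names in $\vec n$.

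\begin{lemma}\label{lem:cut}
$(M,\vec n)\bowtie(N,\vec n)\wbb(\nu\,\vec n{\setminus}\Lambda)(M|N)$.
\end{lemma}
\begin{proof}
Consider a derivative $(M_1,\vec a)\bowtie(N_1,\vec b)$ of the left-hand side, with the two sides renamed apart. Form a graph on the listed names, with an edge between $a_i$ and $b_i$ for each $i$. The initial edges are disjoint, and each later edge had a fresh endpoint when it was created. So the initial edges lie in different connected components. Let $\theta$ map each component to a name of its own, using $n_i$ for the component of the $i$th initial edge. The \emph{image} of the state is $(M_1|N_1)\theta$ with all names outside $\Lambda$ restricted. I show that relating states to their images, up to $\equiv$, gives a weak barbed bisimulation.

A $\tau$-step of one side is a reduction of the image. A joint step replaces a message $\bar a_iz$ by $\bar b_iz'$, or conversely, and joins $z$ to $z'$. This leaves the image unchanged. A barb of the state is a barb of the image.

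A reduction of the image involves an unguarded message and an unguarded input. Either they lie on the same side and have the same subject, or their subjects are connected in the graph. In the latter case, joint steps move the message along the connecting path. This is possible because a message has no continuation. A $\tau$-step then yields a state with the required image. Likewise, a message that gives the image the barb $n_i$ can be moved to an endpoint of the $i$th edge.
\end{proof}

\begin{lemma}\label{lem:obs}
For each observer $O$ there is an $\api$-context $D$ with $D[M]\wbb(M,\vec n)\bowtie O$ for all $M$.
\end{lemma}
\begin{proof}
A context can rename free names of its argument, as $(\nu d)(\bar dy\,|\,d(x).M)\asymp M\{y/x\}$ for fresh $d$. So I may assume that no $f_j$ occurs in $\vec n$. The context keeps the state $q$ of the observer and the current list $\vec a$ in a single token on a private channel $\st$:
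\begin{align*}
D&:=(\nu\,\vec n{\setminus}\Lambda,\st)\big(X\ \big|\ \overline{\st}\langle O,\vec n\rangle\ \big|\ \textstyle\prod_i\nm{Get}(i,n_i)\ \big|\ {!\st(q,\vec a).\nm{Move}}\big),\\
\nm{Get}(i,x)&:={!x(z)}.\st(q,\vec a).\bigoplus\Big(\{\bar xz\,|\,\overline{\st}\langle q,\vec a\rangle\}\cup\{\nm{Next}(q',\vec a,z)\mid q\xrightarrow{i?}q'\}\Big),\\
\nm{Move}&:=\bigoplus\Big(\{\overline{\st}\langle q',\vec a\rangle\mid q'=q\text{ or }q\xrightarrow{\tau}q'\}\cup\{(\bar f_j\,|\,f_j.\overline{\st}\langle q,\vec a\rangle)\mid q{\downarrow_{f_j}}\}\\
&\hspace{5em}\cup\{(\nu z)(\bar a_iz\,|\,\nm{Next}(q',\vec a,z))\mid q\xrightarrow{i!}q',\ i\le|\vec a|\}\Big),\\
\nm{Next}(q',\vec a,z)&:=\overline{\st}\langle q',\vec az\rangle\,|\,\nm{Get}(|\vec a|{+}1,z).
\end{align*}
Each derivative of $D[M]$ represents a state $(M_1,\vec a)\bowtie q$. Here $q$ and $\vec a$ are read from the token or its current holder. The process $M_1$ is the residual of $M$ and of the messages supplied to it. It includes the messages that a copy of $\nm{Get}$ has taken but has not yet accepted by choosing $\nm{Next}$.

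Each reduction either leaves the represented state unchanged or is a reduction of it, and each barb is a barb of the represented state. Conversely, without changing the represented state, one can always release the token and return all messages held by copies of $\nm{Get}$. From there each reduction of the represented state can be performed, and each of its barbs displayed. So representation is a weak barbed bisimulation.
\end{proof}

A $\Sigma^0_2$ sentence has the form $\exists w\forall t.\,\vartheta(w,t)$ with $\vartheta$ decidable. A \emph{witness} for it is a $w$ with $\forall t.\,\vartheta(w,t)$. Not being a witness is an r.e.\ property.

\begin{lemma}\label{lem:match}
Suppose $D[M]\approx_4D[M']$ for all $\api$-contexts $D$. Let $(M,\vec n)\wto{s}A$, and let $Z_0,Z_1$ be $\Sigma^0_2$ sets of configurations. Then there is an $A'$ with $(M',\vec n)\wto{s}A'$ and
\[\bigcup_{B\in Z_l}\pr(A\bowtie B)=\bigcup_{B\in Z_l}\pr(A'\bowtie B)\qquad\text{for }l=0,1.\]
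\end{lemma}
\begin{proof}
Let the observer $O$ first perform $\bar s$, through states carrying the barb $f_2$, to arrive in a state $q$ carrying only $f_3$. From $q$ it chooses, in one $\tau$-step, a bit $l$, a configuration $B$ and a number $w$. From then on it has the transitions of $B$. In this last phase all states carry $f_l$, and they carry $f_4$ iff $w$ is not a witness for $B\in Z_l$.

The state $A\bowtie q$ is a derivative of $(M,\vec n)\bowtie O$. By Lemma~\ref{lem:obs}, some derivative of $(M',\vec n)\bowtie O$ has the same profile. It has $f_3$ and lacks $f_2$, so it is of the form $A'\bowtie q$ with $(M',\vec n)\wto{s}A'$.

Take the pairs $(S_1,S_2)\in\pr(A\bowtie q)$ with $S_1\setminus\Lambda=\{f_l\}$, and delete $f_l$ from both sets. The result is exactly $\bigcup_{B\in Z_l}\pr(A\bowtie B)$. The same holds for $A'$.
\end{proof}

\section{Hiding and testing the identity of names}\label{sec:source}

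I now define two senders, which transmit a name $b_0$ or $b_1$ and supply forwarders between these names. With an unlimited supply the senders are congruent. With a limited supply, a receiver that tests its input often enough can tell which name was sent.

\subsection{Two laws}

The first law concerns the \emph{equator} $\nm{Eq}(p,q):={!p(y).\bar qy}\ |\ {!q(y).\bar py}$ of Honda and Yoshida \cite{HY95}. I need it under synchronous contexts.

\begin{lemma}\label{lem:eq}
$\bar xp\,|\,\nm{Eq}(p,q)\cong^c\bar xq\,|\,\nm{Eq}(p,q)$.
\end{lemma}
\begin{proof}
Let $\theta$ be an equivalence on names that is trivial on the bound names in use. Call $P$ and $Q$ \emph{$\theta$-twins} if they differ only by instances of the stated law in subterms, and by replacements of free occurrences of names by $\theta$-equivalent ones. Relate $(\nu\vec z)P$ to $(\nu\vec z)Q$, up to $\equiv$, if for some $\theta$ the processes $P$ and $Q$ are $\theta$-twins, and in each of them any two $\theta$-equivalent names are joined by a chain of top-level equators. With $\theta$ the identity, this relates the two sides of the law in any context.

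Given a related pair, one can unfold replications and move unguarded restrictions outwards in the same way on both sides. Whenever an instance of the law is at top level, merge the $\theta$-classes of its $p$ and $q$. The required equator is present on both sides. After this, the top-level prefixes of $P$ and $Q$ correspond, with $\theta$-equivalent subjects and objects.

Suppose an output and an input of $P$ communicate. The corresponding prefixes of $Q$ have $\theta$-equivalent subjects. So they can communicate, either directly or through a chain of equators, which are replicated and hence persist. The transmitted names are $\theta$-equivalent, so the results are related again. An output of $P$ on a name outside $\vec z$ is likewise matched by forwarding the corresponding output of $Q$ to that name. By symmetry, the relation is a weak barbed bisimulation.
\end{proof}

The second law adapts an example of Boreale and Sangiorgi \cite{BS98}, which shows that bisimilarity is not closed under substitution even without choice and matching. Put
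\begin{align*}
S(p,y)&:=l.\big(\bar p\ |\ y.(\bar t\,|\,\bar l)\big),\\
\nm{par}(b)&:={!(\nu p,z)}\big(\bar xp.z(y).S(p,y)\ |\ b(y).\bar zy\big),\\
\nm{seq}(b)&:={!(\nu p)}\,\bar xp.b(y).\tau.S(p,y)\ \big|\ {!b(y)}.(\nu p)\,\bar xp.\tau.S(p,y).
\end{align*}
A copy of a replicated component is a \emph{thread}. It sends its own name $p$ on $x$ and receives some $y$ on $b$. It then takes the lock $l$ to run the \emph{session} $S(p,y)$. I call the output $\bar t$ a \emph{tick}.

\begin{lemma}\label{lem:parseq}
If $x\ne b$ then $\nm{par}(b)\sim_s\nm{seq}(b)$.
\end{lemma}
\begin{proof}
As $x\ne b$, neither process has a $\tau$-step. Each can output a fresh $p$ on $x$, leaving next to itself a residual strongly bisimilar to $b(y).\tau.S(p,y)$. Each can input any $y$ on $b$, leaving a residual strongly bisimilar to $(\nu p)\bar xp.\tau.S(p,y)$. There are no other transitions. So the pairs $\big((\nu\vec z)(\nm{par}(b)|R),\,(\nu\vec z)(\nm{seq}(b)|R)\big)$ form a strong bisimulation up to $\sim_s$.
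\end{proof}

\subsection{The senders}

For a $\Sigma^0_2$ sentence $\psi$, let $\nm{Refute}_m(\psi,w)$ search deterministically for a counterexample to $w$ being a witness, and emit $\bar m$ on finding one. Let $(U_e)_{e\in\mathbb N}$ be the standard numbering of the sets that are r.e.\ in the halting problem, that is, of the $\Sigma^0_2$ sets \cite{Ro67}. Fix a name $a\notin\Lambda$. For $j=0,1$ define
\begin{align*}
\nm{Ctl}_e(i)&:=\bigoplus\Big(\{\bar c\,|\,\nm{Ctl}_e(i{+}1),\ \ {!\bar c}\,|\,\bar u\}\cup\{({!\bar c}\,|\,\nm{Refute}_u(i\in U_e,w))\mid w\in\mathbb N\}\Big),\\
P^e_j&:=a(b_0).a(b_1).\Big(\bar ab_j\ \Big|\ (\nu c)\big(\nm{Ctl}_e(0)\ |\ {!c.b_0(y).\bar b_1y}\ |\ {!c.b_1(y).\bar b_0y}\big)\Big).
\end{align*}
Each \emph{credit} $\bar c$ pays for forwarding one name. When the controller leaves its loop after issuing $i$ credits, it can lose the weak barb $u$ iff $i\in U_e$.

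\begin{lemma}\label{lem:send}
If $U_e=\mathbb N$ then $P^e_0\cong^cP^e_1$.
\end{lemma}
\begin{proof}
At each $i$ the controller can issue another credit. Its exits are, up to $\asymp$, exactly ${!\bar c}\,|\,\bar u$ and $!\bar c$. Relating all states $\bar c\,|\cdots|\,\bar c\,|\,\nm{Ctl}_e(i)$ to ${!\bar c}\,|\,(\bar u\oplus\nil)$ therefore shows that $\nm{Ctl}_e(0)\asymp{!\bar c}\,|\,(\bar u\oplus\nil)$. Hence
$P^e_j\asymp a(b_0).a(b_1).\big(\bar ab_j\,|\,\nm{Eq}(b_0,b_1)\,|\,(\bar u\oplus\nil)\big)$,
and Lemma~\ref{lem:eq} applies.
\end{proof}

\subsection{The receivers}

Let $k\in\mathbb N$, $\alpha_0,\alpha_1\in\{\nm{par},\nm{seq}\}$ and $I\subseteq\{v_0,v_1,m_0,m_1,m_2\}$. The \emph{switch} $H_m$ is $\bar m\oplus\nil$ (\emph{on}) if $m\in I$, and $\bar m$ (\emph{off}) otherwise. Define \emph{tests}, \emph{options} and \emph{receivers} by
\begin{align*}
T_j&:=(\nu t,d)\big(\alpha_j(b_j)\ |\ \bar d\ |\ d.\bar v_j\ |\ \underbrace{t.\cdots.t}_{k}.d.H_{v_j}\big),\\
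O^{\alpha_0,\alpha_1}[I]&:=\bar o\ |\ H_{m_0}\,|\,H_{m_1}\,|\,H_{m_2}\ |\ (\nu l)(\bar l\,|\,T_0\,|\,T_1),\\
Q(O,O')&:=(\nu b_0,b_1)\,\bar ab_0.\bar ab_1.a(x).\big(\bar r\oplus(\bar g\oplus O)\oplus(\bar g\oplus O')\big).
\end{align*}
The two tests of an option share the lock $l$. Writing $\vec v$ for $v_0,v_1$, I use five receivers for each $k$:
\[\begin{array}{l@{\;:=\;Q\big(\,}ll}
Q^k_0&O^{\nm{par},\nm{par}}[m_2],&O^{\nm{seq},\nm{seq}}[\emptyset]\,\big)\\[2pt]
Q^k_1&O^{\nm{par},\nm{par}}[\vec v,m_2],&O^{\nm{seq},\nm{seq}}[\vec v]\,\big)\\[2pt]
Q^k_2&O^{\nm{par},\nm{par}}[\vec v,m_2],&O^{\nm{seq},\nm{seq}}[\vec v,m_2]\,\big)\\[2pt]
Q^k_3&O^{\nm{par},\nm{seq}}[\vec v,m_2],&O^{\nm{seq},\nm{par}}[\vec v,m_2]\,\big)\\[2pt]
Q^k_4&O^{\nm{par},\nm{seq}}[\vec v,m_2,m_0],&O^{\nm{seq},\nm{par}}[\vec v,m_2,m_1]\,\big).
\end{array}\]

\begin{lemma}\label{lem:rec}
One has $Q^0_0\cong^cQ^k_0$ and $Q^k_2\cong^cQ^k_3$. For $i\in\{0,1,3\}$, one can compute from a $\Sigma^0_2$ sentence $\psi$ a process $Q^k_i(\psi)$ that is $\cong^c$-equivalent to $Q^k_{i+1}$ if $\psi$ is true, and to $Q^k_i$ if $\psi$ is false.
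\end{lemma}
\begin{proof}
If $H_{v_j}$ is off, both inputs on $d$ lead to $\bar v_j$. Consuming ticks has no other effect, as they are messages on a private channel. So $T_j\asymp(\nu t)\alpha_j(b_j)\,|\,\bar v_j$, regardless of $k$. This gives the first claim.

For the second, apply any substitution to $Q^k_2$ and $Q^k_3$. Both extrude two distinct names $b_0,b_1$ and then receive a name $x$. All four options have the same switches. If $x\ne b_1$, Lemma~\ref{lem:parseq} gives $O^{\nm{par},\nm{par}}\sim_sO^{\nm{par},\nm{seq}}$ and $O^{\nm{seq},\nm{seq}}\sim_sO^{\nm{seq},\nm{par}}$. Otherwise $x\ne b_0$, and it gives $O^{\nm{par},\nm{par}}\sim_sO^{\nm{seq},\nm{par}}$ and $O^{\nm{seq},\nm{seq}}\sim_sO^{\nm{par},\nm{seq}}$. In either case the continuations are strongly bisimilar. So $Q^k_2\asymp Q^k_3$.

For $i\in\{0,1,3\}$, the process $Q^k_{i+1}$ arises from $Q^k_i$ by turning on some switches $H_m$. Replace each of those by $\bigoplus(\{\bar m\}\cup\{\nm{Refute}_m(\psi,w)\mid w\in\mathbb N\})$. Up to $\asymp$ this is $\bar m\oplus\nil$ if $\psi$ is true, and $\bar m$ otherwise.
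\end{proof}

\subsection{What a sender and a receiver do together}

\begin{definition}\label{df:obs}
A state $G$ of a barbed system
\begin{itemize}
\item is \emph{ready} if it lacks $r$, has $g$, $o$ and $u$, and has a derivative that lacks $u$;
\item \emph{shows} $m_j$ if it has a derivative that has $o$ and lacks $m_j$;
\item \emph{passes test} $j$ if $G\Longrightarrow G_1\Longrightarrow G_2$, where $G_1$ has $o$ and $u$ and lacks $v_j$, and $G_2$ lacks $u$.
\end{itemize}
\end{definition}
These properties depend only on the profile of $G$, and only on barbs in $\Lambda$. For configurations $A$ and $B$, they are $\Sigma^0_2$ properties of $A\bowtie B$, because having a barb is r.e.

\begin{lemma}\label{lem:joint}
\leavevmode
\begin{enumerate}
\item If $0\in U_e$, then $P^e_0|Q^0_0$ has a ready derivative that shows $m_2$.
\item No derivative of $P^e_0|Q^k_4$ that lacks $r$ shows both $m_0$ and $m_1$.
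\end{enumerate}
Suppose moreover that $U_e\subseteq\{0,\dots,k{-}1\}$ and $j\in\{0,1\}$.
\begin{enumerate}\setcounter{enumi}{2}
\item Each ready derivative of $P^e_j|Q^k_1$ that shows $m_2$ passes test $j$.
\item Each ready derivative of $P^e_j|Q^k_4$ that passes test $j$ shows $m_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
In $P^e_j|Q(O,O')$, three communications on $a$ make $b_0$ and $b_1$ shared private names and set $x:=b_j$. No message on a name in $\Lambda$ is ever consumed. A derivative that lacks $r$ has therefore selected one of the two options, and it can show $m_i$ only if that switch is on in this option. This gives~2.

If such a derivative has both $g$ and $o$, it has not yet resolved the choice between $\bar g$ and its option. So in a ready derivative the option is untouched, and it shows each $m_i$ whose switch is on. For 1, select the first option and leave the controller in its initial state.

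For 3 and 4 it now suffices to prove the following. If $U_e\subseteq\{0,\dots,k{-}1\}$ and $H_{v_j}$ is on, a ready derivative passes test $j$ iff its option has $\alpha_j=\nm{par}$.

Let $\alpha_j=\nm{par}$. Since $x=b_j$, a thread of $T_j$ can send its name $p$ to itself. It then completes the session $S(p,p)$, which ticks and releases $l$. After $k$ such rounds, let the tick counter take $\bar d$ and let $H_{v_j}$ choose $\nil$. The resulting state has $o$ and lacks $v_j$. The sender has not moved, so it still has $u$ and can still lose it.

Let $\alpha_j=\nm{seq}$, and let the derivative $G_1$ have $o$ and $u$ and lack $v_j$. Then $T_j$ has produced at least $k$ ticks. The only names sent on $b_0$ and $b_1$ are names of threads, and the only output on such a name occurs in the session of its owner. The shared lock admits one session at a time. By induction, each completed session has consumed its own message $\bar p$. Hence a session $S(p,y)$ ticks only if $y=p$.

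A thread of $\nm{seq}(b_j)$ cannot communicate with itself directly, and only forwarders resend a received name on $b_0$ or $b_1$. So each tick of $T_j$ requires a different name to have been forwarded. Thus at least $k$ credits have been issued, and the controller either has left its loop or is at some $\nm{Ctl}_e(i)$ with $i\ge k$. In the first case it has no choices left. In the second, all its exits emit $\bar u$, because no $i'\ge k$ lies in $U_e$. Either way all derivatives of $G_1$ have $u$, so the test is not passed.
\end{proof}

\section{The diagonalisation}\label{sec:diag}

In the target, one state of a receiver can be confronted with both senders. It thereby ties an option for $b_0$ to an option for $b_1$. The law $Q^k_2\cong^cQ^k_3$ will force it to tie two different options together, at least as long as the supply of forwarders is limited. The recursion theorem then provides senders that extend the supply each time this has happened.

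\begin{proof}[Proof of Theorem~\ref{thm:two}]
Suppose $\fT$ is tame and satisfies (a) and (b). Let $P$ range over the senders $P^e_j$, and $Q$ over the receivers $Q^k_i$ and $Q^k_i(\psi)$. All of these can be written with one finite set of names. All senders have the same free names, and so have all receivers. Thus $\fT$ is computable on them, and a single context $C$ serves in~(a).

\paragraph{Separating the arguments of $C$.}
Let $\vec z$ list the names bound in $C$. Let $h$ be a name that does not occur in $C$ and is not free in any $\fT(P)$ or $\fT(Q)$. Put
\[M(P):=C[\fT(P),\bar h\langle\vec z\rangle]\qquad\text{and}\qquad N(Q):={!h(\vec z).\fT(Q)}.\]
Then $(\nu h)(M(P)|N(Q))\asymp C[\fT(P),\fT(Q)]$. This is Sangiorgi's factorisation by triggers \cite{Sa93,SW01}: once unguarded, each call on $h$ turns, by confluent private steps, into the instance of $\fT(Q)$ that it replaced.

I may assume $h\notin\Lambda$. Let $\vec n$ list $\Lambda$, followed by the finitely many other free names of all $M(P)$ and $N(Q)$. Define the uniformly r.e.\ sets
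\[\mathcal A(P,s):=\{A\mid(M(P),\vec n)\wto{s}A\},\qquad\mathcal B(Q,s):=\{B\mid(N(Q),\vec n)\wto{\bar s}B\}.\]
The derivatives of $(M(P),\vec n)\bowtie(N(Q),\vec n)$ are exactly the states $A\bowtie B$ with $A\in\mathcal A(P,s)$ and $B\in\mathcal B(Q,s)$ for some $s$. By (a) and Lemma~\ref{lem:cut}, counting barbs in $\Lambda$ only,
\begin{equation}\label{eq:prof}
\text{the profiles of these states are exactly the profiles of the derivatives of }P|Q.
\end{equation}
By (b), Lemma~\ref{lem:match} applies to $M(P)$ and $M(P')$ if $P\cong^cP'$, and to $N(Q)$ and $N(Q')$ if $Q\cong^cQ'$.

\paragraph{Candidates.}
A \emph{candidate for $e$} is a triple $(s,A_0,A_1)$ with $A_j\in\mathcal A(P^e_j,s)$ for $j=0,1$, such that for some $B\in\mathcal B(Q^0_0,s)$ both $A_0\bowtie B$ and $A_1\bowtie B$ are ready and show $m_2$. Let
\[Z(s,A_0):=\Big\{B\in\textstyle\bigcup_k\mathcal B(Q^k_4,s)\ \Big|\ A_0\bowtie B\text{ lacks $r$ and shows }m_0\Big\}.\]
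The candidate is \emph{refuted} if $A_1\bowtie B$ shows $m_1$ for some $B\in Z(s,A_0)$. Being a candidate for $e$, membership of $Z(s,A_0)$, and being refuted are all $\Sigma^0_2$, uniformly in their parameters.

\medskip\noindent
\emph{Claim: If $U_e$ is finite, every candidate for $e$ is refuted.}
\medskip

Choose $k$ with $U_e\subseteq\{0,\dots,k{-}1\}$, and fix a candidate $(s,A_0,A_1)$. For properties $\chi_0,\chi_1$ from Definition~\ref{df:obs}, let $\Psi(Q)$ be the statement
\begin{quote}
there is a $B\in\mathcal B(Q,s)$ such that, for $j=0,1$, the state $A_j\bowtie B$ is ready and satisfies $\chi_j$.
\end{quote}
This is a $\Sigma^0_2$ property of $Q$. It is invariant under $\cong^c$, by Lemma~\ref{lem:match} with $Z_l=\{A_l\}$ and the symmetry of $\bowtie$.

Moreover, $\Psi(Q^k_i)$ implies $\Psi(Q^k_{i+1})$ for $i=0,\dots,3$. For $i=2$ this follows from invariance and Lemma~\ref{lem:rec}. For the other $i$ one argues as for the Rice--Shapiro theorem \cite{Ro67}. If $\Psi(Q^k_i)$ held and $\Psi(Q^k_{i+1})$ failed, then by Lemma~\ref{lem:rec} a $\Sigma^0_2$ sentence $\psi$ would be false iff $\Psi(Q^k_i(\psi))$. The $\Pi^0_2$-complete set of false $\Sigma^0_2$ sentences would then be $\Sigma^0_2$, which it is not.

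First let both $\chi_j$ be ``shows $m_2$''. Then $\Psi(Q^0_0)$ holds by the definition of a candidate. Hence so do $\Psi(Q^k_0)$ and $\Psi(Q^k_1)$. By (\ref{eq:prof}) and Lemma~\ref{lem:joint}(3), a $B$ that witnesses $\Psi(Q^k_1)$ makes $A_j\bowtie B$ pass test $j$, for $j=0,1$.

Now let $\chi_j$ be ``passes test $j$''. I have just shown $\Psi(Q^k_1)$ for this choice, so $\Psi(Q^k_4)$ holds. Let $B\in\mathcal B(Q^k_4,s)$ witness this. By (\ref{eq:prof}) and Lemma~\ref{lem:joint}(4), the ready state $A_j\bowtie B$ shows $m_j$, for $j=0,1$. So $B\in Z(s,A_0)$ and the candidate is refuted. This proves the claim.

\paragraph{The fixed point.}
With an oracle for the halting problem, the candidates for $e$ can be enumerated uniformly in $e$, and so can the refuted ones. Hence the set
\[\{i\mid\text{all candidates for $e$ enumerated within $i$ steps are refuted}\}\]
is r.e.\ in that oracle, uniformly in $e$. By the relativised recursion theorem \cite{Ro67}, it equals $U_e$ for some $e$. It is an initial segment of $\mathbb N$. If it were finite, the claim would make it all of $\mathbb N$. So $U_e=\mathbb N$, and \emph{every candidate for $e$ is refuted}.

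By Lemma~\ref{lem:joint}(1) and (\ref{eq:prof}), there are $s$, $A_0\in\mathcal A(P^e_0,s)$ and $B_*\in\mathcal B(Q^0_0,s)$ such that $A_0\bowtie B_*$ is ready and shows $m_2$. By Lemma~\ref{lem:send}, $P^e_0\cong^cP^e_1$. Apply Lemma~\ref{lem:match} to $A_0$, with $Z_0=\{B_*\}$ and $Z_1=Z(s,A_0)$, to obtain $A_1\in\mathcal A(P^e_1,s)$.

By the equation for $Z_0$, the triple $(s,A_0,A_1)$ is a candidate for $e$. So it is refuted: $A_1\bowtie B$ shows $m_1$ for some $B\in Z_1$. Showing $m_1$ is witnessed by a single pair in a profile. By the equation for $Z_1$, therefore, $A_0\bowtie B'$ shows $m_1$ for some $B'\in Z_1$. This state also lacks $r$ and shows $m_0$, by the definition of $Z_1$. By (\ref{eq:prof}) it has the profile of a derivative of $P^e_0|Q^k_4$ for some $k$. This contradicts Lemma~\ref{lem:joint}(2).
\end{proof}

\section{Related work: full abstraction}\label{sec:fa}

An encoding is \emph{fully abstract} for a source and a target equivalence if two processes are equivalent exactly when their translations are. The encodings of Boudol \cite{Bo92} and of Honda and Tokoro \cite{HT91} are not fully abstract for $\cong^c$ and $\cong^c_{\rm a}$; see \cite[Section~18]{vG18}. Earlier repairs restrict the target contexts. Quaglia and Walker \cite{QW00} admit only well-typed contexts, and Du, Yang and Zhu \cite{DYZ18} those of a subcalculus. Van Glabbeek, Goltz, Lippert and Mennicke \cite{GGLM19} use the congruence closure property and admit the translated contexts. Corollary~\ref{cor:two} shows that every compositional encoding of $\pi$ in $\api$ that respects $\wbb$ needs a restriction of this kind.

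Gorla and Nestmann \cite{GN16} and Parrow \cite{Pa16} point out that full abstraction alone can often be had by counting equivalence classes. Theorem~\ref{thm:one} gives more than that. Each value is encoded by a process with the same barbed behaviour, and each source context with one hole is implemented by a target context. The proof interprets codes of processes, a technique studied for its own sake by Fu \cite{Fu17}. The resulting encoding is centralised and introduces divergence, neither of which is seen by $\wbb$.

\section{Related work: separating synchrony from asynchrony}\label{sec:sep}

Palamidessi \cite{Pal03} separates the $\pi$-calculus with mixed choice from the asynchronous one, for encodings that translate parallel composition homomorphically and respect renaming. Cacciagrano, Corradini and Palamidessi \cite{CCP07} obtain a separation based on must testing, which is sensitive to divergence. Theorem~\ref{thm:two} needs no choice operator in the source. It also allows encodings that diverge, employ a coordinator, or treat names as data.

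Some questions remain. I do not know whether the finiteness of the set of barbs can be dropped from Theorem~\ref{thm:one}. Theorem~\ref{thm:two} leaves open the approximants $\approx_1$, $\approx_2$ and $\approx_3$, the first of which underlies may testing. Finally, Lemma~\ref{lem:eq} relies on the absence of matching, so the argument does not settle the case of a source calculus that can compare names.

\end{document}
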